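\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}

\begin{document}

\begin{center}
\large{\bf Survival and Maximum of Branching Random Walk\\
with Moving Catalysts and Regularly Varying Tails}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}

We consider a branching random walk on $\mathbb{Z}^d$ whose catalysts form a Poisson system of independent random walks. A particle splits at rate $\beta$ times the number of catalysts at its site, dies at rate $\delta$, and makes jumps with a regularly varying tail of index $-\gamma$. For nearest-neighbour jumps, Kesten and Sidoravicius proved that a large death rate causes extinction in every dimension. We show that under heavy tails this remains true if and only if $\beta G<1+\gamma/d$, where $G$ is the mean total time that a catalyst spends at its starting site. Below this threshold the critical death rate equals the quenched Lyapunov exponent $\lambda$, and the maximum $M_t$ satisfies $\ln M_t\sim(\lambda-\delta)t/\gamma$ on survival. At and above the threshold, hence always in dimensions one and two, the population survives with positive probability whatever the death rate. Above the threshold we find a new law of propagation, $\ln\ln M_t\sim\sqrt{2\chi t}$ almost surely on survival. The constant $\chi$ is explicit and depends neither on the density of catalysts nor on the jump and death rates of particles. The proofs use fractional moments, large deviations of occupation times and a multiscale analysis of ancestral lines.

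\vskip0,5cm {\it Keywords and phrases}: catalytic branching random walk, moving catalysts, heavy tails, survival, spread of population, quenched Lyapunov exponent.

\vskip0,5cm 2020 {\it AMS classification}: 60J80, 60K37, 60F15.

\end{abstract}

\section{Introduction}

Two questions are asked about every branching random walk (BRW): can the population survive, and how fast does it spread if it does? In a homogeneous medium they can be answered separately. Survival is decided by the branching mechanism. The jump law then converts the size of the population into a distance, which grows linearly for light tails and exponentially for regularly varying ones, see \cite{Durrett}, \cite{BHR} and \cite{RSZ}.

In a \emph{catalytic} branching random walk (CBRW) particles reproduce only in the presence of catalysts. For finitely many \emph{immobile} catalysts the picture is similar. The process is classified by a Perron root \cite{B_class}, and in the supercritical regime it has a Malthusian parameter. Its spread was studied under the Cram\'er condition in \cite{CH}, \cite{B_spread} and \cite{B_fluct}, and for semi-exponential jumps in \cite{B_semi}. Our starting point is the paper of Bulinskaya \cite{B_max} on jumps with a regularly varying tail of index $-\gamma$. It proves a limit law for the rightmost particle under an exponential normalization, whose rate is the Malthusian parameter divided by $\gamma$. Continuous analogues are treated in \cite{Shiozawa} and \cite{Nishimori}. For nearest-neighbour walks in a bounded immobile random medium see \cite{CD} and \cite{CDal}.

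In chemical and biological applications the catalysts are numerous and they \emph{move}. The basic model, in which they form a Poisson system of independent random walks, was proposed by Shnerb, Louzoun, Bettelheim and Solomon \cite{SLBS}. They argued that in dimensions one and two ``life always wins'', that is, the population grows however large the death rate. Kesten and Sidoravicius \cite{KS} proved that this holds for the expectation but not for the population itself, which dies out locally in every dimension once the death rate is large. The moments of the model were analysed by G\"artner and den Hollander \cite{GdH}, and its quenched Lyapunov exponent in \cite{GdHM}, \cite{DGRS} and \cite{EdHM}. In these works the particles jump to nearest neighbours. As far as we know, neither survival nor spread has been determined for heavy-tailed jumps.

We treat both questions for regularly varying tails, in all dimensions. They turn out to be inseparable. A large population sends particles very far, these particles find rare accumulations of catalysts, and there they found larger populations. We determine exactly when this feedback sustains itself. If it does not, there is an extinction phase, and outside it the maximum grows exponentially, as in \cite{B_max}. If it does, the extinction phase disappears. In particular, the prediction of \cite{SLBS}, refuted in \cite{KS} for nearest-neighbour jumps, is true for regularly varying tails of every index. Beyond the threshold the maximum grows like $\exp\exp\{(1+o(1))\sqrt{2\chi t}\}$, and we compute $\chi$. The mean population size given the catalysts grows much faster still, so this law cannot be read off from the first moment.

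The renewal equations of \cite{B_max} are not available when the catalysts move. Our upper bounds rest on fractional moments, a tool familiar from directed polymers (see, e.g., \cite{CV}). Comparing survival with the quenched exponent through an embedded branching process is also a known idea, see \cite{CY} for an i.i.d.\ space-time medium. Large deviations of occupation times for Poisson systems go back to \cite{CG}, and growth through a chain of ever better sites appears, for an immobile Pareto medium, in \cite{OR}. We prove all the estimates of these kinds that we use. The main new ingredients are Lemma~\ref{L:search}, which bounds the upper deviations of the mean in terms of its typical growth, and Lemma~\ref{L:upper}, which shows that no ancestral line outruns the best chain of accumulations.

Section~\ref{s:main} describes the model and states Theorems~\ref{T:survival} and~\ref{T:max}. Section~\ref{s:proof} contains the proofs, divided into ten lemmas.

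\section{Main Results}\label{s:main}

Let $|x|$ be the maximum norm on $\mathbb{Z}^d$, $d\geq1$, and let $B_R:=\{x\in\mathbb{Z}^d:|x|\leq R\}$. At time $0$ the sites carry independent Poisson numbers of catalysts with mean $\mu>0$. The catalysts perform independent simple symmetric random walks with total jump rate $\rho>0$. Denote by $\eta(x,t)$ the number of catalysts at $x$ at time $t$. This field is stationary in space and time, and $\mathbb{P}$, $\mathbb{E}$ refer to its law. Let $A$ be the walk of one catalyst, with law $\widehat{P}_x$ when started at $x$, and put
$$g(s):=\widehat{P}_0(A_s=0),\qquad G(\sigma):=\int_0^{\infty}e^{-\sigma s}g(s)\,ds,\quad\sigma\geq0.$$
Thus $G(0)$ is finite if and only if $d\geq3$.

The population starts from one particle at the origin. Given the catalysts, particles evolve independently. A particle at $x$ at time $t$ splits into two at rate $\beta\eta(x,t)$, dies at rate $\delta$, and jumps to $x+y$ at rate $qp(y)$. Here $\beta,q>0$, $\delta\geq0$, and $p$ is a probability law on $\mathbb{Z}^d\setminus\{0\}$. We assume that, for some $C<\infty$ and $\gamma\in(0,\infty)$,
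\begin{equation}\label{tails}
C^{-1}\phi(|y|)\leq p(y)\leq C\phi(|y|),\quad y\neq0,
\end{equation}
where $\phi:[0,\infty)\to(0,1]$ is non-increasing and regularly varying at infinity with index $-(d+\gamma)$. A jump then exceeds $r$ in norm with probability $r^{-\gamma+o(1)}$. Unlike the tail condition of \cite{B_max}, condition (\ref{tails}) is local and concerns all directions. No symmetry is required. Set
$$a:=\frac{d}{d+\gamma}.$$

We write ${\sf P}^{\eta}$ for the law of the population given the catalysts (the \emph{quenched} law) and ${\sf P}$ for the joint law. Let $N(t)$ be the set of particles alive at time $t$, and let $X_v(s)$ be the position at time $s\leq t$ of $v\in N(t)$ or of its ancestor. Let $Z_t$ be the total number of particles and $Z_t(x)$ their number at $x$. The maximum and the survival event are
$$M_t:=\max\{|X_v(t)|:v\in N(t)\},\qquad\mathcal{S}:=\{Z_t>0\mbox{ for all }t\},$$
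with $M_t:=0$ after extinction.

Let $S$, with law $P_x$ and expectation $E_x$, be the random walk with jump rates $qp(\cdot)$. Define
$$m_t:=E_0\Big[e^{\beta\int_0^t\eta(S_r,r)\,dr}\Big],\qquad m_t^0:=E_0\Big[e^{\beta\int_0^t\eta(S_r,r)\,dr};\,S_t=0\Big],$$
so that ${\sf E}^{\eta}Z_t=e^{-\delta t}m_t$. We shall see that $\mathbb{E}m_t<\infty$, so there is no explosion. The function $\mathbb{E}\ln m_t^0$ is superadditive and is at least $-qt$. Hence the \emph{quenched Lyapunov exponent}
$$\lambda:=\lim_{t\to\infty}\frac{\mathbb{E}\ln m_t^0}{t}=\sup_{t>0}\frac{\mathbb{E}\ln m_t^0}{t}$$
exists, possibly equal to $+\infty$. It does not depend on $\delta$.

\begin{Thm}\label{T:survival}
Let condition (\ref{tails}) hold.

{\rm(i)} One has $\lambda\geq\beta\mu$, and $\lambda<\infty$ if and only if $a\beta G(0)<1$. In that case $t^{-1}\ln m_t\to\lambda$ almost surely, and $\lambda\geq\beta\mu/(1-a\beta G(0))-q$.

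{\rm(ii)} If $\delta>\lambda$, then ${\sf P}(\mathcal{S})=0$. If $\delta<\lambda$, then ${\sf P}^{\eta}(\mathcal{S})>0$ for almost every $\eta$, and $Z_t(0)\to\infty$ almost surely on $\mathcal{S}$.

Consequently, the population survives with positive probability for every death rate if and only if $\beta G(0)\geq1+\gamma/d$. This is always the case for $d\leq2$.
\end{Thm}

To describe the spread, put
$$\chi:=\sup_{\sigma>0}\,\sigma\ln^+\!\big(a\beta G(\sigma)\big).$$
This constant is finite because $G(\sigma)\leq1/\sigma$. It is positive exactly when $a\beta G(0)>1$, and in that case we denote by $\nu$ the unique positive root of $a\beta G(\nu)=1$.

\begin{Thm}\label{T:max}
Let condition (\ref{tails}) hold and let $\delta<\lambda$. Almost surely on $\mathcal{S}$, as $t\to\infty$, the following relations are valid.

{\rm(i)} If $a\beta G(0)<1$, then
$$\frac{\ln Z_t}{t}\to\lambda-\delta,\qquad\frac{\ln M_t}{t}\to\frac{\lambda-\delta}{\gamma}.$$

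{\rm(ii)} If $a\beta G(0)=1$, then $t^{-1}\ln M_t\to\infty$ and $t^{-1/2}\ln\ln M_t\to0$.

{\rm(iii)} If $a\beta G(0)>1$, then
$$\frac{\ln\ln M_t}{\sqrt{t}}\to\sqrt{2\chi},\qquad\frac{\ln\ln Z_t}{\sqrt{t}}\to\sqrt{2\chi},\qquad\mbox{whereas}\quad\frac{\ln\ln{\sf E}^{\eta}Z_t}{t}\to\nu.$$
In cases {\rm(ii)} and {\rm(iii)} the death rate is arbitrary. In all cases $M_t$ may be replaced by the largest first coordinate of a particle.
\end{Thm}

For $d=1$, the setting of \cite{B_max}, one has $G(\sigma)=(\sigma^2+2\rho\sigma)^{-1/2}$. So case (iii) always occurs, and the rightmost particle obeys it with
$$\chi=\max_{\sigma>0}\,\sigma\ln\frac{\beta}{(1+\gamma)\sqrt{\sigma^2+2\rho\sigma}}.$$

\begin{Rm}
Consider the classical CBRW with one immobile catalyst, where particles move as $A$ does and split at the origin at rate $a\beta$. The three cases of Theorem~\ref{T:max} are its subcritical, critical and supercritical regimes in the sense of \cite{B_class}, and $\nu$ is its Malthusian parameter. In \cite{GdH} the inequality $k\beta G(0)>1$ characterizes doubly exponential growth of the $k$th moment of the quenched mean. Here the almost sure behaviour is governed by the same inequality with the fractional order $a$ in place of $k$.
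\end{Rm}

\begin{Rm}
The following picture, made precise in Lemma~\ref{L:lower}, explains $\chi$. A population of size $e^z$ reaches about $e^{az}$ sites. At the best of them the catalysts spend total time about $G(\sigma)az$ during the next $\sigma^{-1}\ln z$ units of time. A colony founded there has logarithmic size $a\beta G(\sigma)z$. Hence $\zeta=\ln z$ grows at speed $\sigma\ln(a\beta G(\sigma))/\zeta$, and the best choice of $\sigma$ gives $\zeta^2\sim2\chi t$.
\end{Rm}

\begin{Rm}
We do not decide survival at $\delta=\lambda<\infty$, nor the exact rate in case (ii). Also, our results are almost sure asymptotics on a logarithmic scale. We do not obtain a limit law for the fluctuations, as \cite{B_max} does for immobile catalysts.
\end{Rm}

\section{Proofs of Theorems~\ref{T:survival} and~\ref{T:max}}\label{s:proof}

\emph{Lemmas~\ref{L:exp}--\ref{L:p2l} concern the quenched mean. Lemmas~\ref{L:seed} and~\ref{L:takeoff} transfer its growth to the population. Lemmas~\ref{L:pocket}--\ref{L:upper} identify the constant $\chi$.}

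\vskip0.1cm

Positive constants $c$ and $C$ may change from line to line. They may depend on the model and on the auxiliary parameters fixed in the argument at hand. We first collect some standard facts.

By Potter's bounds (\cite{BGT}, Theorem~1.5.6), for each $\varepsilon>0$,
\begin{equation}\label{potter}
\phi(r')\geq c\,(r'/r)^{-d-\gamma-\varepsilon}\phi(r),\quad1\leq r\leq r'.
\end{equation}
Moreover, $\sum_yp(y)^{\theta}<\infty$ for $\theta>a$, and $E_0\sup_{s\leq t}|S_s|^{\gamma'}\leq Ct$ for $\gamma':=\min\{1,\gamma/2\}$.

Under the usual coupling the population decreases if catalysts are removed or $\delta$ is increased. Following one child at each splitting produces a copy of $S$ killed at rate $\delta$, whatever $\eta$ is. Therefore a particle located at $x$ at time $s$ has a line of descent that stays at $y$ throughout $[s+1,s+1+u]$ with quenched probability at least
\begin{equation}\label{transfer}
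c\,\phi(|y-x|)\,e^{-(q+\delta)u},\quad u\geq0.
\end{equation}
These bounds can be summed over $y$, and different particles act independently under ${\sf P}^{\eta}$.

For non-negative path functionals $F$ we have the many-to-one formula
\begin{equation}\label{manytoone}
{\sf E}^{\eta}\sum_{v\in N(t)}F(X_v)=e^{-\delta t}E_0\Big[F(S)\,e^{\beta\int_0^t\eta(S_r,r)\,dr}\Big]
\end{equation}
and the exponential formula, where $w$ runs over the trajectories of the catalysts,
\begin{equation}\label{campbell}
\ln\mathbb{E}\exp\sum_wF(w)=\mu\sum_x\widehat{E}_x\big(e^{F(A)}-1\big).
\end{equation}
Taking for $F$ in (\ref{campbell}) the time spent together with a fixed path up to time $t$, multiplied by $\beta$, gives $\mathbb{E}m_t\leq\exp\{\mu\beta te^{\beta t}\}<\infty$.

A catalyst makes at least $r$ jumps in time $u$ with probability at most $e^{2\rho u-r}$. Summing over starting sites, for $R,r\geq1$ we get
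\begin{equation}\label{far}
\mathbb{P}\big(\mbox{a catalyst from outside }B_{R+r}\mbox{ enters }B_R\mbox{ by time }u\big)\leq CR^de^{2\rho u-r/2}.
\end{equation}

Given $h\in(0,1]$, call the interval $[jh,(j+1)h)$ \emph{slot} $j$. Let $\overline{\eta}(x,j)$ be the number of catalysts visiting $x$ during slot $j$. The first lemma bounds the exponential moments of these numbers along an arbitrary sequence of sites.

\begin{Lm}\label{L:exp}
For every $\varepsilon\in(0,1)$ there are $h\in(0,1]$ and $C$ with the following property. If $\sigma\geq0$, $0<\vartheta\leq\beta$ and $\vartheta G(\sigma)\leq1-\varepsilon$, then, for any finite set $J$ of slots and any sites $x_j$, $j\in J$,
$$\ln\mathbb{E}\exp\Big\{\vartheta h\sum_{j\in J}\overline{\eta}(x_j,j)\Big\}\leq C|J|\,e^{\sigma h|J|}.$$
\end{Lm}
{\sc Proof.}
By the Fourier representation, $g$ is non-increasing and $\widehat{P}_x(A_s=y)\leq g(s)$. Let $I_j$ be the event that $A$ visits $x_j$ in slot $j$. After such a visit $A$ stays at $x_j$ until the end of the slot with probability at least $e^{-\rho h}$. Hence $\sum_x\widehat{P}_x(I_j)\leq e^{\rho h}$. For the same reason, given the history up to the first visit to $x_j$ in slot $j$, the probability of $I_{j'}$, $j'>j$, is at most $e^{\rho h}g((j'-j)h)$.

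Put $\alpha:=e^{\vartheta h}-1\leq\vartheta he^{\beta h}$. By (\ref{campbell}), the quantity to be estimated equals
$$\mu\sum_x\widehat{E}_x\Big(\prod_{j\in J}(1+\alpha\mathbb{I}(I_j))-1\Big)\leq\mu\sum_{k\geq1}(\alpha e^{\rho h})^k\sum_{j_1<\dots<j_k}\ \prod_{l=1}^{k-1}g((j_{l+1}-j_l)h),$$
where $j_1,\ldots,j_k\in J$. Replacing $J$ by $\{1,\ldots,|J|\}$ can only increase the right-hand side, since $g$ is monotone. After this replacement we insert the factor $e^{\sigma h|J|}\prod_le^{-\sigma h(j_{l+1}-j_l)}\geq1$ and obtain the bound $\mu\alpha e^{\rho h}|J|e^{\sigma h|J|}\sum_{k\geq0}\omega^k$, where
$$\omega:=\alpha e^{\rho h}\sum_{i\geq1}e^{-\sigma ih}g(ih)\leq e^{(\beta+\rho)h}\vartheta G(\sigma).$$
It remains to choose $h$ with $e^{(\beta+\rho)h}(1-\varepsilon)\leq1-\varepsilon/2$. $\square$

Given $\eta$, the \emph{skeleton} of a path is the sequence $(x_j)$ in which $x_j$ maximizes $\overline{\eta}(\cdot,j)$ among the sites visited by the path in slot $j$. Ties are resolved in favour of the earliest visit. The integral of $\eta$ along the path over slot $j$ is then at most $h\overline{\eta}(x_j,j)$. Let $\pi(y)$ be the $P_0$-probability that $S$ visits $y$ by time $2$. The strong Markov property shows that
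\begin{equation}\label{skeleton}
E_{x_{-1}}\Big[e^{\beta\int_0^{nh}\eta(S_r,r)\,dr};\ \mbox{skeleton }(x_0,\ldots,x_{n-1})\Big]\leq\prod_{j=0}^{n-1}\pi(x_j-x_{j-1})\,e^{\beta h\overline{\eta}(x_j,j)}.
\end{equation}
Note that $\pi(y)\leq e^{2q}P_0(S_2=y)=\sum_k(2q)^kp^{\ast k}(y)/k!$. For $\theta\in(0,1]$ the function $s\mapsto s^{\theta}$ is subadditive, and so
\begin{equation}\label{pitheta}
\sum_y\pi(y)^{\theta}\leq\sum_{k\geq0}\Big(\frac{(2q)^k}{k!}\Big)^{\theta}\Big(\sum_yp(y)^{\theta}\Big)^k<\infty\quad\mbox{whenever}\quad\sum_yp(y)^{\theta}<\infty.
\end{equation}

The next lemma does not use condition (\ref{tails}).

\begin{Lm}\label{L:frac}
Let $\theta\in(0,1]$ and $\sigma\geq0$ satisfy $\sum_yp(y)^{\theta}<\infty$ and $\theta\beta G(\sigma)<1$. Then $\mathbb{E}m_t^{\theta}\leq\exp\{Cte^{\sigma t}\}$ for $t\geq1$.
\end{Lm}
{\sc Proof.}
Take $h$ from Lemma~\ref{L:exp} with $\varepsilon=1-\theta\beta G(\sigma)$. Sum (\ref{skeleton}) over skeletons, raise the sum to the power $\theta$ and use subadditivity. Lemma~\ref{L:exp} with $\vartheta=\theta\beta$ gives $\mathbb{E}m_{nh}^{\theta}\leq(\sum_y\pi(y)^{\theta})^n\exp\{Cne^{\sigma hn}\}$. The claim follows from (\ref{pitheta}), as $m_t$ is non-decreasing. $\square$

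If $a\beta G(0)<1$, we can apply Lemma~\ref{L:frac} with $\sigma=0$ and some $\theta>a$. Jensen's inequality then yields $\lambda<\infty$. It also yields $\mathbb{E}\ln m_t^0\geq\beta\mu t+\ln P_0(S_t=0)$ for all values of the parameters. Since $P_0(S_t=0)\geq cE_0\phi(|S_{t-1}|)\geq t^{-C}$ for large $t$, we always have $\lambda\geq\beta\mu$.

For $R\geq1$ and $0\leq s\leq t$ introduce
$$U_R(s,t):=\phi(R)\sum_{x\in B_R}E_x\Big[e^{\beta\int_s^t\eta(S_{r-s},r)\,dr};\ S_r\in B_R\mbox{ for all }r\leq t-s\Big].$$
Up to a constant, this is the weight of the paths that enter $B_R$ by a jump of length of order $R$ and then stay there. The following lemma expresses that a favourable environment cannot be too frequent, since otherwise it could be found again and again.

\begin{Lm}\label{L:search}
Suppose that $\lambda<\infty$ and let $\theta\in(0,a)$. Then, for all $R,u\geq1$ and $b\geq0$,
$$\mathbb{P}\big(\ln U_R(0,u)\geq\lambda u+b\big)\leq C(u+\ln R)^{d+1}e^{-\theta b}.$$
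\end{Lm}
{\sc Proof.}
For all $x,y\in B_R$ one has $P_x(S_1=y)\geq c\phi(R)$. Alternate unit time intervals, in which we use this bound and $\eta\geq0$, with intervals of length $u$ spent in $B_R$. This gives
$$m^0_{n(u+1)+1}\geq c\phi(R)\prod_{i=0}^{n-1}c\,U_R\big(i(u+1)+1,(i+1)(u+1)\big).$$
Take logarithms and expectations, divide by $n$ and let $n\to\infty$. We get
\begin{equation}\label{rankone}
\mathbb{E}\ln U_R(0,u)\leq\lambda u+C\quad\mbox{for all }R,u\geq1.
\end{equation}

Put $r:=C_1(u+\ln R+b)$ with $C_1:=4\rho+2d$. Let $U'$ be $U_R(0,u)$ computed with only those catalysts that start in $B_{R+r}$. By (\ref{far}), $\mathbb{P}(U'\neq U_R(0,u))\leq Ce^{-b}$. So it suffices to estimate $\varpi:=\mathbb{P}(\ln U'\geq\lambda u+b)$, which we may assume positive.

Let $k:=\lceil(r/\varpi)^{1/d}\rceil$ and $R':=3kRr$. The ball $B_{R'}$ contains $k^d$ disjoint translates of $B_{R+r}$, and they carry independent copies of $U'$. Let $\Theta$ be the logarithm of the largest copy. Then $\Theta\geq\lambda u+b$ with probability at least $1-e^{-r}$, and always $\Theta\geq\ln\phi(R)-qu\geq-Cr$. Therefore $\mathbb{E}\Theta\geq\lambda u+b-C$.

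Fix $\theta'\in(\theta,a)$, so that $d/\theta'>d+\gamma$. By (\ref{potter}),
$$U_{R'}(0,u)\geq\frac{\phi(R')}{\phi(R)}\,e^{\Theta}\geq c\,(kr)^{-d/\theta'}e^{\Theta}.$$
Now (\ref{rankone}), applied to $R'$, gives $(kr)^d\geq ce^{\theta'b}$. Since $k^d\leq2^dr/\varpi$, we obtain $\varpi\leq Cr^{d+1}e^{-\theta'b}\leq C(u+\ln R)^{d+1}e^{-\theta b}$. $\square$

This locates the threshold, including the borderline case. Denote by $L_s$ the time spent by $A$ at the origin up to time $s$.

\begin{Lm}\label{L:threshold}
If $\lambda<\infty$, then $a\beta G(0)<1$ and $\lambda+q\geq\beta\mu/(1-a\beta G(0))$.
\end{Lm}
{\sc Proof.}
Let $W_u:=\beta\int_0^u\eta(0,r)\,dr$ and $\theta\in(0,a)$. Clearly $U_1(0,u)\geq\phi(1)e^{W_u-qu}$. Lemma~\ref{L:search}, used with an exponent between $\theta$ and $a$, shows that
$$\mathbb{E}e^{\theta W_u}\leq Cu^{d+1}e^{\theta(\lambda+q)u},\quad u\geq1.$$
On the other hand, $e^{\vartheta L_u}-1=\vartheta\int_0^u\mathbb{I}(A_r=0)e^{\vartheta(L_u-L_r)}\,dr$. Hence (\ref{campbell}) and the Markov property give
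$$\ln\mathbb{E}e^{\theta W_u}=\mu\theta\beta\int_0^u\widehat{E}_0e^{\theta\beta L_s}\,ds.$$
Divide by $\theta u$, let $u\to\infty$ and then $\theta\uparrow a$. We find that $\mu\beta\widehat{E}_0e^{a\beta L_{\infty}}\leq\lambda+q$. This proves the lemma, because $L_{\infty}$ is exponential with mean $G(0)$ for $d\geq3$ and infinite for $d\leq2$. $\square$

The exponent $\lambda$ was defined by paths returning to the origin. We now show that other paths, which may travel exponentially far, do not increase it. Let $V_t$ be the sum of $\ln(2|y|)$ over all jumps $y$ of $S$ up to time $t$.

\begin{Lm}\label{L:p2l}
Let $a\beta G(0)<1$. There is $K\geq1$ such that, almost surely, for all large integers $n$,
\begin{equation}\label{price}
E_0\Big[e^{\beta\int_0^n\eta(S_r,r)\,dr};\,V_n>Kn\Big]\leq e^{-n}.
\end{equation}
Moreover, $\limsup_{t\to\infty}t^{-1}\ln m_t\leq\lambda$ almost surely.
\end{Lm}
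{\sc Proof.}
Choose $\theta\in(a,1)$ with $\theta\beta G(0)<1$, and then $\varepsilon>0$ with $\theta(d+\gamma-\varepsilon)>d$. Lemma~\ref{L:frac} with $\sigma=0$ applies to the walk with jump rates $qp(y)(2|y|)^{\varepsilon}$. Its law on $[0,n]$ has density $e^{\varepsilon V_n-Cn}$ with respect to $P_0$. By Markov's inequality and the Borel--Cantelli lemma,
$$E_0\exp\Big\{\varepsilon V_n+\beta\int_0^n\eta(S_r,r)\,dr\Big\}\leq e^{Cn}$$
for all large $n$. This implies (\ref{price}) for a large $K$.

Consider a path with $V_n\leq Kn$. It makes at most $2Kn$ jumps. Define the class of a jump $y$ as $\lfloor\log_2|y|\rfloor$, and call a jump a \emph{record} if its class exceeds those of all previous jumps. Let the records occur at times $s_1<\dots<s_l$ and have classes $k_1<\dots<k_l$. Put $s_{l+1}:=n$. Since $\sum_i(k_i+1)\ln2\leq Kn$, we have $k_l\leq2Kn$ and $l\leq C\sqrt{n}$.

During $[s_i,s_{i+1})$ the path stays in $B_{R_i}$, where $R_i:=4Kn2^{k_i}$. By (\ref{tails}) and (\ref{potter}), the rate of a jump of class $k_i$ from any site to any other is at most $n^C\phi(R_i)$. Decomposing at the records, we see that these paths contribute to $m_n$ at most
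\begin{equation}\label{records}
C\sum_{0\leq l\leq C\sqrt{n}}\ \sum_{k_1<\dots<k_l\leq2Kn}\ \int_{0<s_1<\dots<s_l<n}U_1(0,s_1)\prod_{i=1}^ln^CU_{R_i}(s_i,s_{i+1})\,ds_1\ldots ds_l.
\end{equation}

Apply Lemma~\ref{L:search} with $b=\ln^2n$. Almost surely, for all large $n$, the bound $U_R(s,s')\leq\exp\{\lambda(s'-s)+\ln^2n\}$ holds for all integers $0\leq s<s'\leq n+1$ and all the $O(n)$ radii occurring in (\ref{records}). For real times we use $U_R(s,s')\leq e^{2q}U_R(\lfloor s\rfloor,\lfloor s'\rfloor+1)$, which follows by letting the walk stand still on the added intervals. Thus (\ref{records}) is at most $\exp\{\lambda n+O(\sqrt{n}\ln^2n)\}$. Together with (\ref{price}) and the monotonicity of $m_t$, this completes the proof. $\square$

We turn to the population. Fix $c_0\in(0,\lambda-\delta)$, where $\lambda=\infty$ is allowed. For $\varpi>0$ and an integer $u$, call a point $(y,s)$ \emph{$u$-fertile} if the following holds in the medium formed only by the catalysts that lie in $y+B_{u^2}$ at time $s$: a particle at $y$ at time $s$ has at least $e^{c_0u}$ descendants at $y$ at time $s+u$, with quenched probability at least $\varpi$. For a fixed $s$, points whose boxes $y+B_{u^2}$ are disjoint are fertile independently. In the full medium a particle at a fertile point does at least as well.

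\begin{Lm}\label{L:seed}
There is $\varpi>0$ such that, for all large $u$, each point is $u$-fertile with probability at least $\varpi$.
\end{Lm}
{\sc Proof.}
It suffices to consider the point $(0,0)$. Take $c_1\in(c_0,\lambda-\delta)$ and an integer $T$ with $\mathbb{E}\ln m_T^0>(c_1+\delta)T$. By monotone convergence, this inequality persists for some $K$ when $\eta$ is replaced by $\min\{\eta,K\}$ and the walk is confined to $B_K$.

Consider the subpopulation with splitting rate $\beta\min\{\eta,K\}$, in which we remove the particles that leave $B_K$ or are away from the origin at a multiple of $T$. Given $\eta$, its sizes $Y_i$ at times $iT$ form a branching process in varying environment. The offspring means $\mu_i$ are bounded below by $e^{-(q+\delta)T}$, and the offspring variances are bounded above by a constant. The sequence $(\mu_i)$ is stationary under $\mathbb{P}$, and $\mathbb{E}\ln\mu_i>c_1T$. By Birkhoff's theorem there is $C$ such that the event
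$$\Pi_i:=\mu_1\cdots\mu_i\geq C^{-1}e^{c_1Ti}\quad\mbox{for all }i$$
has positive probability. On this event ${\sf E}^{\eta}Y_i^2/\Pi_i^2\leq1+C\sum_{j\geq0}\Pi_j^{-1}\leq C'$, where $\Pi_0:=1$. The Paley--Zygmund inequality gives ${\sf P}^{\eta}(Y_i\geq\Pi_i/2)\geq1/(4C')$.

Take $i=\lfloor u/T\rfloor$. Each of the $Y_i$ particles has a line of descent staying at the origin until time $u$ with probability at least $e^{-(q+\delta)T}$. So for large $u$ there are at least $e^{c_0u}$ particles at the origin at time $u$ with quenched probability at least $1/(8C')$. Finally, by (\ref{far}), the probability that a catalyst from outside $B_{u^2}$ enters $B_K$ by time $u$ tends to zero. $\square$

\begin{Lm}\label{L:takeoff}
Let $\delta<\lambda$. Then ${\sf P}^{\eta}(\mathcal{S})>0$ for almost every $\eta$. Almost surely on $\mathcal{S}$, along the integers,
$$\liminf_{n\to\infty}n^{-1}\ln Z_n(0)\geq\lambda-\delta.$$
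\end{Lm}
{\sc Proof.}
Fix $c_0\in(0,\lambda-\delta)$ and $\varepsilon\in(0,1/4)$. Within distance $u^4$ of a given site there are at least $cu^2$ other sites whose boxes are disjoint. By Lemma~\ref{L:seed} and the Borel--Cantelli lemma, almost surely, for all large $u$,
\begin{equation}\label{dense}
\begin{array}{c}
\mbox{for every integer }s\in[0,e^u]\mbox{ and every }x\in B_{e^u}\\
\mbox{there is a }u\mbox{-fertile point }(y,s)\mbox{ with }0<|y-x|\leq u^4.
\end{array}
\end{equation}
Fix such an $\eta$ and work under ${\sf P}^{\eta}$. Let $\mathcal{E}$ be the event that $\liminf n^{-1}\ln Z_n(0)\geq(1-2\varepsilon)c_0$. It is enough to prove that ${\sf P}^{\eta}(\mathcal{E})>0$ and that $\mathcal{S}\subset\mathcal{E}$ almost surely.

\emph{Step 1. A polynomial number of particles at the origin suffices.} Put $D:=4(d+\gamma+1)+2$. Let $n$ be large and suppose that $Z_n(0)\geq n^D$. For an integer $k\in[2n,n/\varepsilon]$ put $u:=k-n-2$, and choose a $u$-fertile point $(y,n+1)$ with $|y|\leq u^4$. By (\ref{potter}) and (\ref{transfer}), each particle at the origin has $e^{c_0u}$ descendants at $y$ at time $k-1$ with probability at least $n^{1-D}$. Each of the latter has a descendant at the origin at time $k$ with probability at least $n^{1-D}$. Binomial estimates show that, with conditional probability at least $1-2e^{-n}$,
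$$Z_k(0)\geq n^{-D}e^{c_0(k-n)}.$$
In particular, $Z_{2n}(0)\geq(2n)^D$, so the argument can be repeated at times $2n,4n,\ldots$ The sum of all failure probabilities is below $1/2$ for large $n$. For every large $k$, one of these times lies in $[\varepsilon k,2\varepsilon k)$. Hence, for all large $n$,
\begin{equation}\label{half}
{\sf P}^{\eta}(\mathcal{E}\,|\,\mathcal{F}_n)\geq1/2\quad\mbox{on the event }\{Z_n(0)\geq n^D\},
\end{equation}
where $(\mathcal{F}_t)$ is the filtration of the population. This event has positive probability, since the initial particle may jump to a catalyst, split many times and send its children back. Thus ${\sf P}^{\eta}(\mathcal{E})>0$.

\emph{Step 2. A surviving population gets infinitely many chances.} List the jumps of all particles in chronological order. Let the $i$th jump start from $x_i$ at time $s_i$, with $s_i:=\infty$ if there is no such jump. Its increment has law $p$ and is independent of $s_i$, $x_i$ and the earlier history. The total jump rate is at least $q$ while the population is alive. Therefore, almost surely on $\mathcal{S}$, for all large $i$,
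\begin{equation}\label{box}
s_i\leq2i/q,\qquad|x_i|\leq i^{D_1},\quad\mbox{where }D_1:=2+2/\gamma.
\end{equation}
The second bound holds because $|x_i|$ does not exceed the total length of the previous jumps.

Put $u_i:=\lceil D_2\ln i\rceil$, where $D_2>D_1$ and $c_0D_2>D+D_1(d+\gamma+1)+1$. When (\ref{box}) holds and $i$ is large, (\ref{dense}) provides a $u_i$-fertile point $(y,\lceil s_i\rceil)$ with $0<|y-x_i|\leq u_i^4$. The $i$th jump lands at $y$ with conditional probability at least $(\ln i)^{-C}$. These probabilities have an infinite sum. By the conditional Borel--Cantelli lemma, such landings occur infinitely often on $\mathcal{S}$.

After such a landing, with probability bounded away from zero, a line of descent waits at $y$ until time $\lceil s_i\rceil$ and then produces at least $i^{c_0D_2}$ particles at $y$. Here $|y|\leq2i^{D_1}$. By (\ref{transfer}) and the choice of $D_2$, with probability close to one they send at least $n^D$ particles to the origin at time $n=\lceil s_i\rceil+u_i+1\leq Ci$. In view of (\ref{half}), on $\mathcal{S}$ we have ${\sf P}^{\eta}(\mathcal{E}\,|\,\mathcal{F}_{s_i})\geq c$ infinitely often. Since $s_i\to\infty$, L\'evy's zero-one law shows that $\mathcal{E}$ occurs. $\square$

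The next lemma produces the accumulations of catalysts that drive the fast regime.

\begin{Lm}\label{L:pocket}
Let $\sigma>0$ and $\varepsilon\in(0,1)$. For all large $\ell$, with probability at least $e^{-\ell}$, the catalysts that start at the origin spend there a total time of at least $(1-\varepsilon)G(\sigma)\ell$ during $[0,\sigma^{-1}\ln\ell]$.
\end{Lm}
{\sc Proof.}
Under $\widehat{P}_0$ the inverse local time $\tau(l):=\inf\{s:L_s>l\}$ is a subordinator, possibly killed. Write $\widehat{E}_0e^{-\sigma\tau(l)}=e^{-l\Phi(\sigma)}$. Integration in $l$ shows that $\Phi(\sigma)=1/G(\sigma)$. Under the law with density $e^{l\Phi(\sigma)-\sigma\tau(l)}$ we have $\tau(l)/l\to\Phi'(\sigma)\in(0,\infty)$ in probability, by the law of large numbers.

Let $u:=\sigma^{-1}\ln\ell$ and $l:=(1-\varepsilon')u/\Phi'(\sigma)$, where $\varepsilon'\in(0,1/2)$. For large $\ell$ the tilted probability that $(1-2\varepsilon')u\leq\tau(l)\leq u$ is at least $1/2$. Hence
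$$\varpi:=\widehat{P}_0(L_u\geq l)\geq\tfrac12\,\ell^{\,1-2\varepsilon'}e^{-l\Phi(\sigma)}.$$
The number of catalysts starting at the origin and having $L_u\geq l$ is Poisson with mean $\mu\varpi$. Put $k:=\lceil(1-\varepsilon)G(\sigma)\ell/l\rceil$. Then $k\leq C\ell/\ln\ell$, with $C$ independent of $\varepsilon'$. The Poisson number equals $k$ with probability at least
$$e^{-\mu}(\mu\varpi/k)^k\geq\exp\{-kl\Phi(\sigma)-2\varepsilon'k\ln\ell-o(\ell)\}\geq\exp\{-(1-\varepsilon+2C\varepsilon'+o(1))\ell\}.$$
For small $\varepsilon'$ this exceeds $e^{-\ell}$. On this event the total time is at least $kl\geq(1-\varepsilon)G(\sigma)\ell$. $\square$

Denote by $M_t^+\leq M_t$ the largest first coordinate of a particle alive at time $t$.

\begin{Lm}\label{L:lower}
Let $a\beta G(0)>1$ and $\delta\geq0$. Almost surely on $\mathcal{S}$,
$$\liminf_{t\to\infty}t^{-1/2}\ln\ln\min\{Z_t,M_t^+\}\geq\sqrt{2\chi}.$$
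\end{Lm}
{\sc Proof.}
We need one elementary estimate. Let $Y$ be a birth and death process started from one individual, with birth rate $b(s)$, constant death rate $b_0$ and mean $\overline{Y}_s=\exp\int_0^s(b-b_0)\geq e^{-b_0s}$. Its second moment at time $u$ is $\overline{Y}_u+2\overline{Y}_u^2\int_0^ub(s)\overline{Y}_s^{-1}ds$. The integral is at most $1+b_0\int_0^u\overline{Y}_s^{-1}ds\leq e^{b_0u}$. So the second moment is at most $3e^{b_0u}\overline{Y}_u^2$, and by the Paley--Zygmund inequality
\begin{equation}\label{bd}
Y_u\geq\overline{Y}_u/2\quad\mbox{with probability at least }e^{-b_0u}/12.
\end{equation}

Fix $\sigma>0$, $\kappa>1$ and $\varepsilon\in(0,1)$ with $\kappa<(1-\varepsilon)^3a\beta G(\sigma)$. For a large integer $n$ and $k\geq0$ define
$$z_k:=n\kappa^k,\quad u_k:=\lceil\sigma^{-1}\ln z_k\rceil,\quad r_k:=e^{(1-\varepsilon)z_k/(d+\gamma)},\quad t_0:=n,\quad t_{k+1}:=t_k+1+u_k.$$
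Apply Lemma~\ref{L:pocket} with $\ell=(1-\varepsilon)^2az_k$ to the catalysts located at each site of $B_{r_k}$ at time $t_k+1$. These are at least $e^{(1-\varepsilon)az_k}$ independent trials. Thus, except with probability $\exp\{-e^{cz_k}\}$, some $y_{k+1}\in B_{r_k}$ satisfies
$$\beta\int_{t_k+1}^{t_{k+1}}\eta(y_{k+1},s)\,ds\geq(1-\varepsilon)^3a\beta G(\sigma)z_k.$$
The exceptional probabilities are summable over $k$ and $n$. So for almost every $\eta$ and all large $n$ the whole sequence $(y_k)$ exists. Fix such an $\eta$ and put $y_0:=0$.

Suppose there are at least $e^{z_k}$ particles at $y_k$ at time $t_k$. We have $|y_k|\leq r_k$, $\phi(3r_k)=e^{-(1-\varepsilon+o(1))z_k}$ and $e^{-(q+\delta)u_k}\geq z_k^{-C}$. Hence each of these particles achieves each of the following two goals with probability at least $e^{-(1-\varepsilon/2)z_k}$.

The first goal is to have $e^{z_{k+1}}$ descendants at $y_{k+1}$ at time $t_{k+1}$. Here we use (\ref{transfer}) to reach $y_{k+1}$ at time $t_k+1$. We then apply (\ref{bd}), with $b_0=q+\delta$, to the descendants that do not jump, whose mean number exceeds $2e^{\kappa z_k}$. The second goal is to have a line of descent at the site $(\lceil r_k\rceil,0,\ldots,0)$ throughout $[t_k+1,t_{k+1}+1]$. Here (\ref{transfer}) suffices.

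Therefore, with conditional probability at least $1-e^{-z_k}$, some particle achieves the first goal and at least $e^{\varepsilon z_k/3}$ particles achieve the second. The sum of $e^{-z_k}$ over $k$ and $n$ is finite. By Lemma~\ref{L:threshold} we have $\lambda=\infty$, so Lemma~\ref{L:takeoff} gives $Z_n(0)\geq e^n$ for all large $n$ on $\mathcal{S}$. Consequently, almost surely on $\mathcal{S}$, there is an $n$ for which all the stages succeed. For this $n$,
$$\ln\ln\min\{Z_t,M_t^+\}\geq\ln z_k-C,\quad t_k+1\leq t\leq t_{k+1}+1.$$
As $k\to\infty$, one has $\ln z_k\sim k\ln\kappa$ and $t_k\sim k^2\ln\kappa/(2\sigma)$. The lower limit in the lemma is thus at least $\sqrt{2\sigma\ln\kappa}$. It remains to optimize over $\kappa$ and $\sigma$. $\square$

The matching upper bound has to cover all ancestral lines, including those that use several accumulations of catalysts in turn and come back to them.

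\begin{Lm}\label{L:upper}
For all values of the parameters, almost surely,
$$\limsup_{t\to\infty}t^{-1/2}\ln\ln(e+Z_t+M_t)\leq\sqrt{2\chi}.$$
\end{Lm}
{\sc Proof.}
We may assume that $\delta=0$. Fix $\theta\in(a,1)$ and $\varepsilon\in(0,1)$, take $h$ from Lemma~\ref{L:exp}, and put
$$\chi':=\sup_{\sigma>0}\,\sigma\ln^+\frac{\theta\beta G(\sigma)}{1-\varepsilon}.$$
Only $\sigma\leq\beta/(1-\varepsilon)$ matter here, so $\chi'\to\chi$ as $\theta\downarrow a$ and $\varepsilon\downarrow0$. For $\zeta>0$ set
$$z:=e^{\zeta},\qquad n:=\lceil\zeta^{3/2}/h\rceil,\qquad\zeta':=\zeta+(\chi'+\varepsilon)nh/\zeta.$$
Let $\mathcal{B}(s,\zeta)$ be the event that $Z_s\leq e^z$ and no particle has left $B_{e^z}$ by time $s$. We claim that, for all large $\zeta$ and all $s\in h\mathbb{Z}_+$,
\begin{equation}\label{window}
{\sf P}\big(\mathcal{B}(s,\zeta)\setminus\mathcal{B}(s+nh,\zeta')\big)\leq2e^{-z}.
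\end{equation}

\emph{Step 1. Clusters and patterns.} Renumber the slots of $[s,s+nh)$ as $0,\ldots,n-1$. Consider a path on this interval with starting site $x_{-1}\in B_{e^z}$ and skeleton $(x_0,\ldots,x_{n-1})$. Link the slots $j$ and $j'$ if $|x_j-x_{j'}|\leq n^2$. Let $J_1,J_2,\ldots$ be the connected components, called \emph{clusters}, ordered by their first slots $f_1<f_2<\dots$ Define
$$\Gamma_i:=h\sum_{j\in J_i}\overline{\eta}(x_j,j),\quad\sigma_i:=\frac{\zeta}{h|J_i|},\quad\vartheta_i:=\min\Big\{\theta\beta,\frac{1-\varepsilon}{G(\sigma_i)}\Big\},\quad\kappa_i:=\frac{\theta\beta}{\vartheta_i}.$$
Then $0\leq\ln\kappa_i\leq\chi'/\sigma_i$, whence
\begin{equation}\label{prodkappa}
\prod_i\kappa_i\leq e^{\chi'nh/\zeta}.
\end{equation}
The \emph{pattern of order $i$} consists of $x_{-1}$, the sets $J_1,\ldots,J_i$ and the sites $x_j$ for $j\in J_1\cup\dots\cup J_i$. It contains $x_0,\ldots,x_{f_i}$. Every site of a cluster lies within distance $n^3$ of its first site. So at most $n^{Cn}$ patterns correspond to a given sequence $x_{-1},x_0,\ldots,x_{f_i}$.

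\emph{Step 2. Different clusters use different catalysts.} We show that, for each fixed pattern of order $i$,
\begin{equation}\label{clusters}
\ln\mathbb{E}\exp\Big\{\sum_{l\leq i}\vartheta_l\Gamma_l+\theta\beta h\,\overline{\eta}(x_{f_i},f_i)\Big\}\leq Cnz.
\end{equation}
Use (\ref{campbell}) with $F=F_0+F_1+\dots+F_i$. Here $F_l$, $l\geq1$, is the contribution of one catalyst to $\vartheta_l\Gamma_l$, and $F_0\leq\beta$ is its contribution to the last term. If at most one of $F_1,\ldots,F_i$ is non-zero, then
$$e^F-1\leq e^{\beta}\sum_{l=1}^i(e^{F_l}-1)+e^{\beta}\,\mathbb{I}(F_0>0).$$
Since $\sigma_lh|J_l|=\zeta$, Lemma~\ref{L:exp} shows that such trajectories contribute at most $C\sum_l|J_l|z+C\leq Cnz$. Any other trajectory visits some $x_j$ in slot $j$ and then travels a distance greater than $n^2$ within time $n$. These trajectories have total mass at most $Cne^{2\rho n-n^2}$ under $\sum_x\widehat{P}_x$, while $F\leq\beta(n+1)$. Their contribution is bounded, and (\ref{clusters}) follows.

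\emph{Step 3. A bound on the patterns that occur.} Call a pattern \emph{realized} if it belongs to the ancestral path of a particle alive at time $s+nh$. Condition on $\eta$ and on the population up to time $s$, and suppose that $\mathcal{B}(s,\zeta)$ holds. All slots before $f_i$ belong to $J_1\cup\dots\cup J_{i-1}$. Count the particles with the prescribed skeleton at the end of slot $f_i$. By (\ref{manytoone}) and (\ref{skeleton}), a pattern of order $i$ is realized with conditional probability at most
$$e^z\prod_{j=0}^{f_i}\pi(x_j-x_{j-1})\,\exp\Big\{\beta\sum_{l<i}\Gamma_l+\beta h\,\overline{\eta}(x_{f_i},f_i)\Big\}.$$
A probability does not exceed one, so it is also bounded by the power $\theta$ of this expression. Multiply that bound by $e^{\Delta}$, where
$$\Delta:=\sum_{l\leq i}\vartheta_l\Gamma_l-\theta\beta\sum_{l<i}\Gamma_l$$
depends only on $\eta$ and the pattern. Average using (\ref{clusters}) and sum over the patterns of all orders. In view of (\ref{pitheta}) we obtain
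$${\sf E}\Big[\sum_{\rm realized}e^{\Delta};\,\mathcal{B}(s,\zeta)\Big]\leq|B_{e^z}|\,e^z\,n\Big(\sum_y\pi(y)^{\theta}\Big)^nn^{Cn}e^{Cnz}\leq e^{C_1nz}.$$
Put $b_0:=(C_1+1)nz$. On $\mathcal{B}(s,\zeta)$, outside an event of probability $e^{-z}$, every realized pattern has $\Delta\leq b_0$.

\emph{Step 4. The growth along one line.} Take an ancestral path all of whose patterns satisfy $\Delta\leq b_0$. Put $\ell_i:=\vartheta_i\Gamma_i$, so that $\theta\beta\Gamma_i=\kappa_i\ell_i$, and let $b_i:=b_0+\sum_{l\leq i}(\kappa_l-1)\ell_l$. For the pattern of order $i$, the inequality $\Delta\leq b_0$ reads $\ell_i\leq b_{i-1}$. Hence $b_i\leq\kappa_ib_{i-1}$, and by induction $\kappa_i\ell_i\leq b_0\kappa_1\cdots\kappa_i$. There are at most $n$ clusters, so (\ref{prodkappa}) gives
\begin{equation}\label{gain}
\beta\int_s^{s+nh}\eta(X_v(r),r)\,dr\leq\beta\sum_i\Gamma_i\leq H:=\theta^{-1}nb_0\,e^{\chi'nh/\zeta}.
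\end{equation}

Sum the quantity $1+\sup_{r\leq nh}|X_v(s+r)-X_v(s)|^{\gamma'}$ over the particles $v\in N(s+nh)$ for which the integral in (\ref{gain}) is at most $H$. By (\ref{manytoone}), on $\mathcal{B}(s,\zeta)$ this sum has conditional mean at most $e^{z+H}(1+Cn)$. As $H\geq z$, it is at most $e^{4H}$ outside a further event of probability $e^{-z}$. Outside the two exceptional events the sum includes all particles. Then $Z_{s+nh}\leq e^{4H}$, and no particle has left the ball of radius $e^z+e^{4H/\gamma'}$. Finally, $\ln H=\zeta+\chi'nh/\zeta+O(\ln\zeta)$ and $nh/\zeta\geq\sqrt{\zeta}$. Thus $5H/\gamma'\leq e^{\zeta'}$ for large $\zeta$, which proves (\ref{window}).

\emph{Step 5. Iteration.} Start from $s_0=0$ and a large $\zeta_0$, and apply (\ref{window}) repeatedly. This defines sequences $s_k$ and $\zeta_k$. All the events $\mathcal{B}(s_k,\zeta_k)$ occur, except with probability $2\sum_k\exp\{-e^{\zeta_k}\}$, which tends to zero as $\zeta_0\to\infty$. We have $\zeta_{k+1}/\zeta_k\to1$ and $\zeta_{k+1}^2-\zeta_k^2\sim2(\chi'+\varepsilon)(s_{k+1}-s_k)$. Therefore $\zeta_{k+1}^2\sim2(\chi'+\varepsilon)s_k$. Since $Z_t$ is non-decreasing for $\delta=0$, the upper limit in the lemma is almost surely at most $\sqrt{2(\chi'+\varepsilon)}$. Let $\theta\downarrow a$ and $\varepsilon\downarrow0$. $\square$

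\vskip0.2cm

\noindent\emph{Proof of Theorems~\ref{T:survival} and~\ref{T:max}.}
The bound $\lambda\geq\beta\mu$ and the finiteness of $\lambda$ for $a\beta G(0)<1$ were obtained after Lemma~\ref{L:frac}. Lemma~\ref{L:threshold} gives the converse and the other lower bound on $\lambda$.

\emph{Exponential lower bounds.} Let $\delta<\lambda\leq\infty$ and $0<c_1<c_0<\lambda-\delta$. By Lemma~\ref{L:takeoff}, ${\sf P}^{\eta}(\mathcal{S})>0$ almost surely, and $Z_n(0)\geq e^{c_0n}$ for all large $n$ on $\mathcal{S}$. Put $r:=e^{c_1n/\gamma}$. Each particle at the origin has a line of descent staying there throughout $[n,n+1]$ with probability $e^{-q-\delta}$. By (\ref{transfer}), with probability at least $cr^d\phi(2r)=e^{-(c_1+o(1))n}$ it has a line whose first coordinate is at least $r$ throughout $[n+1,n+2]$. Binomial estimates and the Borel--Cantelli lemma show that, almost surely on $\mathcal{S}$,
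\begin{equation}\label{explower}
\liminf_{t\to\infty}\frac{\ln Z_t(0)}{t}\geq\lambda-\delta,\qquad\liminf_{t\to\infty}\frac{\ln M_t^+}{t}\geq\frac{\lambda-\delta}{\gamma}.
\end{equation}
For $\delta=0$ survival is certain and $m_t={\sf E}^{\eta}Z_t$, so $\liminf t^{-1}\ln m_t\geq\lambda$ almost surely. With Lemma~\ref{L:p2l} this proves Theorem~\ref{T:survival}(i).

\emph{Exponential upper bounds.} Let $a\beta G(0)<1$. Under ${\sf P}^{\eta}$ the process $e^{\delta t}Z_t$ is a submartingale with mean $m_t=e^{(\lambda+o(1))t}$. Doob's inequality and the Borel--Cantelli lemma give $\limsup t^{-1}\ln Z_t\leq\lambda-\delta$ almost surely. For $\delta>\lambda$ this means extinction, which completes the proof of Theorem~\ref{T:survival}.

Now let $\delta<\lambda$, $\varepsilon>0$ and $r:=e^{(\lambda-\delta+\varepsilon)n/\gamma}$. The quenched mean number of jumps longer than $r$ made by time $n$ equals
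$$q\sum_{|y|>r}p(y)\int_0^ne^{-\delta t}m_t\,dt=e^{-(\varepsilon+o(1))n}.$$
So for large $n$ there are no such jumps. By (\ref{price}) and (\ref{manytoone}), applied to the larger population with $\delta=0$, for large $n$ no ancestral line makes more than $2Kn$ jumps by time $n$. Hence $\sup_{t\leq n}M_t\leq2Knr$ for all large $n$. Together with (\ref{explower}) this proves Theorem~\ref{T:max}(i).

\emph{The remaining cases.} If $a\beta G(0)=1$, then $\lambda=\infty$ and $\chi=0$, so Theorem~\ref{T:max}(ii) follows from (\ref{explower}) and Lemma~\ref{L:upper}. If $a\beta G(0)>1$, the first two relations in (iii) follow from Lemmas~\ref{L:lower} and~\ref{L:upper}. It remains to show that $t^{-1}\ln\ln m_t\to\nu$.

For $\sigma>\nu$ there is $\theta\in(a,1)$ with $\theta\beta G(\sigma)<1$. Lemma~\ref{L:frac} and the Borel--Cantelli lemma then give $\ln m_n\leq Cne^{\sigma n}$ for all large $n$. For $0<\sigma<\nu$ choose $\varepsilon>0$ with $(1-\varepsilon)\beta G(\sigma)>(1+2\varepsilon)/a$, and put $\ell:=e^{\sigma n}$. By Lemma~\ref{L:pocket}, almost surely, for all large $n$ some site $y$ with $|y|\leq e^{(1+\varepsilon)\ell/d}$ satisfies $\int_1^{n+1}\eta(y,s)\,ds\geq(1-\varepsilon)G(\sigma)\ell$. The paths that jump to $y$ before time $1$ and stay there give
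$$\ln m_{n+1}\geq(1-\varepsilon)\beta G(\sigma)\ell-(1+2\varepsilon)\ell/a-qn-C\geq ce^{\sigma n}.$$
Since $m_t$ is monotone, $t^{-1}\ln\ln m_t\to\nu$, and the factor $e^{-\delta t}$ does not affect this limit. Both theorems are proved. $\square$

\begin{thebibliography}{99}

\bibitem{BHR} Bhattacharya A., Hazra R.S., Roy P. Branching random walks, stable point processes and regular variation. \emph{Stoch. Process. Appl.} {\bf 128} (2018), 182--210.

\bibitem{BGT} Bingham N.H., Goldie C.M., Teugels J.L. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{B_class} Bulinskaya E.Vl. Complete classification of catalytic branching processes. \emph{Theory Probab. Appl.} {\bf 59} (2015), 545--566.

\bibitem{B_spread} Bulinskaya E.Vl. Spread of a catalytic branching random walk on a multidimensional lattice. \emph{Stoch. Process. Appl.} {\bf 128} (2018), 2325--2340.

\bibitem{B_max} Bulinskaya E.Vl. Maximum of catalytic branching random walk with regularly varying tails. arXiv:1808.01465.

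\bibitem{B_semi} Bulinskaya E.Vl. Catalytic branching random walk with semi-exponential increments. arXiv:1902.00994.

\bibitem{B_fluct} Bulinskaya E.Vl. Fluctuations of propagation front in catalytic branching walk. arXiv:1908.05100.

\bibitem{CH} Carmona Ph., Hu Y. The spread of a catalytic branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 50} (2014), 327--351.

\bibitem{CDal} \v{C}ern\'y J., Dalessi F. Tightness of the maximum of branching random walk in random environment and zero-crossings of solutions to discrete parabolic differential equations. arXiv:2601.09214.

\bibitem{CD} \v{C}ern\'y J., Drewitz A. Quenched invariance principles for the maximal particle in branching random walk in random environment and the parabolic Anderson model. \emph{Ann. Probab.} {\bf 48} (2020), 94--146.

\bibitem{CV} Comets F., Vargas V. Majorizing multiplicative cascades for directed polymers in random media. \emph{ALEA} {\bf 2} (2006), 267--277.

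\bibitem{CY} Comets F., Yoshida N. Branching random walks in space-time random environment: survival probability, global and local growth rates. \emph{J. Theoret. Probab.} {\bf 24} (2011), 657--687.

\bibitem{CG} Cox J.T., Griffeath D. Large deviations for Poisson systems of independent random walks. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 66} (1984), 543--558.

\bibitem{DGRS} Drewitz A., G\"artner J., Ram\'{\i}rez A.F., Sun R. Survival probability of a random walk among a Poisson system of moving traps. In: \emph{Probability in Complex Physical Systems}, Springer, 2012, 119--158.

\bibitem{Durrett} Durrett R. Maxima of branching random walks. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 62} (1983), 165--170.

\bibitem{EdHM} Erhard D., den Hollander F., Maillard G. The parabolic Anderson model in a dynamic random environment: basic properties of the quenched Lyapunov exponent. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 50} (2014), 1231--1275.

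\bibitem{GdH} G\"artner J., den Hollander F. Intermittency in a catalytic random medium. \emph{Ann. Probab.} {\bf 34} (2006), 2219--2287.

\bibitem{GdHM} G\"artner J., den Hollander F., Maillard G. Quenched Lyapunov exponent for the parabolic Anderson model in a dynamic random environment. In: \emph{Probability in Complex Physical Systems}, Springer, 2012, 159--193.

\bibitem{KS} Kesten H., Sidoravicius V. Branching random walk with catalysts. \emph{Electron. J. Probab.} {\bf 8} (2003), paper 5.

\bibitem{Nishimori} Nishimori Y. Spread rate of catalytic branching symmetric stable processes. arXiv:2306.09664.

\bibitem{OR} Ortgiese M., Roberts M.I. Intermittency for branching random walk in Pareto environment. \emph{Ann. Probab.} {\bf 44} (2016), 2198--2263.

\bibitem{RSZ} Ren Y.-X., Song R., Zhang R. Weak convergence of the extremes of branching L\'evy processes with regularly varying tails. arXiv:2210.06130.

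\bibitem{Shiozawa} Shiozawa Y. Maximal displacement of branching symmetric stable processes. arXiv:2106.15215.

\bibitem{SLBS} Shnerb N.M., Louzoun Y., Bettelheim E., Solomon S. The importance of being discrete: life always wins on the surface. \emph{Proc. Natl. Acad. Sci. USA} {\bf 97} (2000), 10322--10324.

\end{thebibliography}

\end{document}
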